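\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bD}{\mathbf\Delta}
\newcommand{\op}{^{\mathsf{op}}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Cohb}{\mathsf{Coh}^{\mathsf b}}
\newcommand{\Cohp}{\mathsf{Coh}^{\mathsf b}_{\mathsf{pro}}}
\newcommand{\bfCoh}{\mathbf{Coh}}
\newcommand{\Cat}{\mathsf{Cat}_\infty}
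\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Pro}{\mathsf{Pro}}
\newcommand{\dSt}{\mathsf{dSt}}
\newcommand{\flim}{\mathop{\text{\upshape``lim''}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newenvironment{definition}{\begin{defin}}{\hfill$\oslash$\end{defin}}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}}{\hfill$\triangle$\end{rem}}
\numberwithin{equation}{section}

\title{Categorified Hall algebras by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Porta and Sala showed that Hall convolution defines an $\E_1$-monoidal structure on the pro-category of bounded coherent complexes on the derived stack of coherent sheaves on a smooth proper curve or surface, and on the derived stacks of local systems, flat bundles and Higgs sheaves on a curve. We give a short proof that uses no category of correspondences. Pairs consisting of a stack over the moduli stack and a sheaf on it can be multiplied using pullbacks alone, and the Hall algebra is obtained from this monoidal $\infty$-category by localization. For coherent sheaves and Higgs sheaves the theorem has to be understood in a graded sense, and we show that this is unavoidable.
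\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to construct the two-dimensional categorified Hall algebras of \cite{PS} by a direct argument. Throughout, $X$ is either
\begin{enumerate}
\item a smooth proper complex scheme of dimension one or two, or
\item the Betti, de Rham or Dolbeault stack of a smooth projective complex curve $C$,
\end{enumerate}
and $\cM\coloneqq\bfCoh(X)$ is the derived stack of coherent sheaves on $X$.

\subsection{Review of the convolution product}

Let $\cS_2$ be the derived stack of extensions $E_1\to E\to E_2$ of coherent sheaves. It comes with two maps
\begin{equation}\label{eq:conv}
\cM\times\cM\xleftarrow{\ p\ }\cS_2\xrightarrow{\ q\ }\cM\ ,
\end{equation}
which remember $(E_1,E_2)$ and $E$ respectively.\footnote{The opposite ordering of $E_1$ and $E_2$ gives the reversed monoidal structure.} The Hall product of two complexes on $\cM$ is $q_\ast p^\ast(F_1\boxtimes F_2)$. Base change shows that it is associative up to equivalence. The problem is to produce all higher coherences, and to do so for the pro-categories
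\[
\Cohp(Y)\coloneqq\flim_{U}\ \Cohb(U)\ ,
\]
where $U$ runs over the quasi-compact open substacks of $Y$.

The map $q$ need not be quasi-compact, so we work with a grading. By an \emph{admissible grading} we mean a commutative monoid $\Lambda$ and a decomposition $\cM=\coprod_{v\in\Lambda}\cM_v$ into open substacks, such that the zero object has degree $0$ and the degree is additive in extensions. If $X$ is a scheme or a Dolbeault stack, we also require the Hilbert polynomial to be constant on each $\cM_v$. Examples are the Hilbert polynomial itself and the numerical class. In the Betti and de Rham cases the trivial grading $\Lambda=0$ is admissible.

\subsection{Main results}

\begin{theorem}[{cf.\ \cite[Theorem~4.9]{PS}}]\label{thm:main}
For every admissible grading, the pro-categories $\Cohp(\cM_v)$ form a $\Lambda$-graded $\E_1$-monoidal stable pro-$\infty$-category. Its product is
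\[
\Cohp(\cM_v)\times\Cohp(\cM_w)\xrightarrow{\ \boxtimes\ }\Cohp(\cM_v\times\cM_w)\xrightarrow{\ q_\ast p^\ast\ }\Cohp(\cM_{v+w})\ ,
\]
and its unit is the structure sheaf of the point classifying the zero object.
\end{theorem}

\begin{corollary}\label{cor:main}
The Hall product makes $\bigoplus_v\Cohb(\cM_v)$ an $\E_1$-monoidal stable $\infty$-category.
\end{corollary}

\begin{remark}
The statement in \cite{PS} does not display a grading. In the Betti and de Rham cases, taking $\Lambda=0$ gives it verbatim. In the remaining cases some such convention is necessary, because the ungraded formula does not preserve coherence (Proposition~\ref{prop:necessary}). The failure of quasi-compactness of $q$ is pointed out in \cite{DPS}, and $\Lambda$-gradings are used there and in \cite{DPSSV}.
\end{remark}

The idea of the proof is to postpone the pushforward. Consider the $\infty$-category $\cH$ of pairs $(y\colon Y\to\cM,\,F\in\QCoh(Y))$, with the product
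\begin{equation}\label{eq:pairs}
(Y_1,F_1)\ast(Y_2,F_2)\coloneqq\big(\cS_2\times_{\cM\times\cM}(Y_1\times Y_2),\ \text{pullback of }F_1\boxtimes F_2\big)\ .
\end{equation}
This involves only fiber products, pullbacks and tensor products, and its coherences follow from a Kan extension argument (Lemma~\ref{lem:criterion}). For a quasi-compact open $U$, the functor $(Y,F)\mapsto(y_\ast F)|_U$ exhibits $\Cohb(U)\op$ as a localization of a full subcategory of $\cH$. Compatibility of these localizations with $\ast$ is a \emph{property} of the binary product and the unit, and it follows from one application of base change. The pushforward and the pro-structure are thus handled together, and no coherence data have to be constructed for either.

\subsection{Historical background}

In \cite{PS} the coherences are obtained in three stages. The Waldhausen construction is made into an algebra in correspondences, following \cite{DK}; see \cite{Stern,God} for the general theorem. Then $\QCoh$ is extended to a lax monoidal functor on correspondences, through the $(\infty,2)$-categorical universal property of \cite{GR}. Finally, this functor is extended to ind-objects. There are now other constructions of functors out of correspondences \cite{Rush,CLL,CKN}. The later accounts of $\E_1$-monoidal Hall categories known to us, such as \cite{DPS,Gia}, keep the same architecture. Section~\ref{s:hall} replaces all three stages.

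The closest precedent for $\cH$ is the Hall monoidal structure on objects over $\cS_1$ due to Dyckerhoff and Kapranov \cite[\S9]{DK}, which is a categorical form of the motivic Hall algebra \cite{Joyce}. The diagram shapes in Lemma~\ref{lem:criterion} are borrowed from Haugseng's constructions of span and Morita categories \cite{Hau1,Hau2}. Fibrations of pairs are a standard way to encode pullback functoriality, as in \cite{Rush}, and localization of monoidal $\infty$-categories is treated in \cite[\S4.1.7]{HA}. What we add is the observation that these tools, combined as above, suffice for Theorem~\ref{thm:main}.

The geometric statements in \S\ref{s:coh} and \S\ref{s:ext} are known from \cite{PS}. We reprove what we need, without deformation theory or the Artin--Lurie representability theorem. The description of $p$ as a linear stack comes from \cite{KV,PS}, and that of $q$ by Quot schemes is the one in \cite{PS}. Viewing coherent sheaves as an open part of the moduli of \cite{TV} is also the approach of \cite{DPS}, and the joint treatment of connections and Higgs fields is Simpson's \cite{Sim}. We do not discuss the other results of \cite{PS}, nor do we compare our higher coherences with those chosen there.

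\subsection{Outline}

In \S\ref{s:coh} we show that $\cM$ is geometric. In \S\ref{s:ext} we study the maps $p$ and $q$. In \S\ref{s:hall} we construct $\cH$ and prove Theorem~\ref{thm:main}.

\subsection{Notations and conventions}\label{ss:notation}

Everything is derived and defined over $\C$, and $\dSt$ is the $\infty$-category of derived stacks. We enlarge the universe when needed. \emph{Geometric} means locally geometric and locally of finite presentation, in the sense of \cite{TV}. \emph{Schematic} means representable by derived schemes, and \emph{qcqs} means quasi-compact and quasi-separated. Objects of $\Cohb$ have coherent and locally bounded cohomology. Tor-amplitude is indexed cohomologically.

We use the following general facts.
\begin{enumerate}
\item[(F1)] The stack $\mathbf{Perf}(Z)$ of perfect complexes on a smooth proper scheme $Z$ is geometric \cite[Corollary~3.29]{TV}.
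\item[(F2)] If $f$ is schematic and qcqs, then $f_\ast$ satisfies base change and the projection formula \cite[Chapter~3, \S\S2.2, 3.2]{GR}. Hence $f_\ast F\boxtimes f'_\ast F'\simeq(f\times f')_\ast(F\boxtimes F')$ for two such maps.
\item[(F3)] On geometric stacks, $\Cohb$ is preserved by $\boxtimes$, by pullback along maps locally of finite Tor-dimension, and by proper schematic pushforward. The last assertion reduces by d\'evissage to Grothendieck's finiteness theorem.
\item[(F4)] Let $\pi\colon\cT\to B$ be a categorical fibration, $K\to B$ a functor and $K'\subset K$ a full subcategory. Restriction is an equivalence from the functors $K\to\cT$ over $B$ that are $\pi$-left Kan extensions from $K'$ to the functors $K'\to\cT$ over $B$ for which the pointwise $\pi$-colimits exist. The dual statement also holds \cite[Proposition~4.3.2.15]{HTT}.
\item[(F5)] Let $\Rel$ be the $\infty$-category of pairs $(\cC,W)$, where $W$ is a class of arrows of $\cC$ containing the equivalences and closed under composition. The functor $\Rel\to\Cat$, $(\cC,W)\mapsto\cC[W^{-1}]$, preserves finite products \cite[Proposition~4.1.7.2]{HA}.
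\end{enumerate}

A map in the simplex category $\bD$ is \emph{active} if it preserves both endpoints, and \emph{inert} if it is the inclusion of an interval. We write $\rho_i\colon[1]\to[n]$ for the inert map onto $\{i-1,i\}$, and $\mu\colon[1]\to[n]$ for the active map. Given an active map $\alpha\colon[m]\to[n]$, we set $n_j\coloneqq\alpha(j)-\alpha(j-1)$ and let $\iota_j\colon[n_j]\to[n]$ be the inert map onto $[\alpha(j-1),\alpha(j)]$. Thus $\alpha\rho_j=\iota_j\mu$. The indices $i$ with $\alpha(j-1)<i\le\alpha(j)$ form the \emph{$j$-th block}.

\section{Derived moduli stacks of coherent sheaves}\label{s:coh}

\subsection{Flat families}

For a derived ring $A$, put $\cC_A\coloneqq\QCoh(X\times\Spec A)$. We attach to $X$ a smooth projective scheme $X_0$, with a fixed polarization, and a forgetful functor $u^\ast\colon\cC_A\to\QCoh(X_0\times\Spec A)$. Simpson's stacks enter only through the following standard descriptions, for which see \cite{GRcrys,PSshapes}.
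\begin{itemize}
\item If $X$ is a scheme, then $X_0=X$. Recall that smooth proper curves and surfaces are projective.
\item In the Betti case, $\cC_A$ consists of local systems of $A$-modules on the homotopy type of $C$. We let $X_0$ have one point in each component of $C$.
\item In the de Rham and Dolbeault cases, $X_0=C$ and $\cC_A$ consists of $\cD$-modules in $\QCoh(C\times\Spec A)$. Here $\cD$ is respectively the algebra of differential operators or $\Sym(T)$, and $T$ is the tangent sheaf of $C$. In both cases $\cD$ has a filtration $\cO=\cD_0\subset\cD_1\subset\cdots$ with associated graded $\bigoplus_n T^{\otimes n}$.
\end{itemize}

\begin{definition}
An object $E\in\cC_A$ is a \emph{flat family} if $u^\ast E$ is almost perfect and flat over $A$. The stack $\cM=\bfCoh(X)$ sends $A$ to the $\infty$-groupoid of flat families.
\end{definition}

Flat families are stable under base change and extensions. Moreover, $u^\ast E$ is perfect. Indeed, on an affine open $\Spec R\subset X_0$ and for a discrete $R\otimes A$-module $N$, we have
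\[
E\otimes_{R\otimes A}N\simeq(E\otimes_AN)\otimes_{R\otimes R}R\ .
\]
The module $E\otimes_AN$ is discrete and $R$ has finite Tor-dimension over $R\otimes R$. So $u^\ast E$ is almost perfect of finite Tor-amplitude, hence perfect \cite[Proposition~7.2.4.23]{HA}.

\subsection{Complexes of morphisms and linear stacks}

Let $K_X(E,F)$ be the $A$-module of morphisms from $E$ to $F$ in $\cC_A$.

\begin{lemma}\label{lem:hom}
For flat families $E$ and $F$, the module $K_X(E,F)$ is perfect, commutes with base change in $A$, and has Tor-amplitude in $[0,2]$. If $X$ is a curve, it has Tor-amplitude in $[0,1]$.
\end{lemma}

\begin{proof}
If $X$ is a scheme, then $K_X(E,F)=\Gamma(X\times\Spec A,E^\vee\otimes F)$ is perfect and commutes with base change. Its amplitude can be computed at the residue fields of $A$. There its cohomology groups are Ext groups of coherent sheaves on a smooth projective scheme, which vanish outside $[0,\dim X]$.

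In the Betti case, $K_X(E,F)$ is the cellular cochain complex of a finite two-dimensional CW complex, with coefficients in the local system $E^\vee\otimes F$ of finite projective modules.

In the other two cases, consider the sequence of bimodules
\[
0\longrightarrow\cD\otimes_\cO T\otimes_\cO\cD\longrightarrow\cD\otimes_\cO\cD\longrightarrow\cD\longrightarrow0\ ,
\]
whose first map sends $1\otimes\xi\otimes1$ to $\xi\otimes1-1\otimes\xi$. It is exact because its associated graded is a Koszul resolution. Tensoring with $E$ over $\cD$ and mapping to $F$ gives
\[
K_X(E,F)\simeq\fib\big(K_C(E,F)\to K_C(T\otimes E,F)\big)\ ,
\]
and we conclude by the case of a curve.
\end{proof}

For a perfect $A$-module $K$, let $\V(K)$ be the stack $B\mapsto\Omega^\infty(K\otimes_AB)$ over $\Spec A$. If $K$ has Tor-amplitude in degrees $\ge0$, then $\V(K)=\Spec\,\Sym_A(K^\vee)$ is affine, so its zero section is a closed immersion.

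\begin{lemma}\label{lem:linear}
If $K$ has Tor-amplitude in $[-1,1]$, then $\V(K)\to\Spec A$ is geometric and of finite Tor-dimension.
\end{lemma}

\begin{proof}
By \cite[Proposition~2.22]{TV}, there are finite projective modules $P^{-1},P^0,P^1$ and a cofiber sequence $P^{-1}\to K'\to K$ with $K'=\fib(P^0\to P^1)$. The map $\V(K')\to\V(P^0)$ is a base change of the zero section of the vector bundle $\V(P^1)$. Hence $\V(K')$ is affine, of finite presentation and of finite Tor-dimension over $A$. Since $P^{-1}\otimes_AB$ is connective for all $B$, the map $\V(K')\to\V(K)$ is a torsor under the vector bundle $\V(P^{-1})$, so it is a smooth atlas.
\end{proof}

\subsection{Geometricity}

\begin{proposition}\label{prop:geometric}
The stack $\cM$ is geometric.
\end{proposition}

\begin{proof}
Let $X$ be a scheme. By (F1) it suffices to show that $\cM$ is open in $\mathbf{Perf}(X)$. Let $E$ be perfect on $X\times\Spec A$, with $A$ of finite presentation. Flatness can be tested after base change to $\pi_0A$, so we may replace $A$ by the noetherian ring $\pi_0A$. Suppose that $E$, restricted to the fiber through a point $x\in X\times\Spec A$, is concentrated in degree $0$ at $x$. By the local criterion and the openness of flatness, $E$ is then an $A$-flat sheaf near $x$. The points where this condition fails therefore form a closed set. Its image in $\Spec A$ is closed since $X$ is proper, and the complement of this image represents $\cM\times_{\mathbf{Perf}(X)}\Spec A$.

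In the Betti case, $\cM$ is the limit of the constant diagram $\coprod_r\mathsf{BGL}_r$ over a finite CW complex, so it is a finite limit of geometric stacks.

In the two remaining cases we study $u^\ast\colon\cM\to\bfCoh(C)$. Regard $\cD$ as an algebra in the monoidal $\infty$-category $\QCoh(C\times C)$ of $\cO$-bimodules, which acts on $\QCoh(C\times\Spec A)$. Writing $\Fr$ for the free associative algebra, we claim that
\[
\Fr(\cD_1)\amalg_{\Fr(\cO)}\cO\longrightarrow\cD
\]
is an equivalence. This map lifts to non-negatively filtered algebras. Passing to the associated graded is monoidal, conservative and colimit preserving, and it turns our map into the equivalence $\Fr(\cO\oplus T)\amalg_{\Fr(\cO)}\cO\simeq\Fr(T)$. This proves the claim.

A $\cD$-module structure on $E$ is an algebra map from $\cD$ to the endomorphism object of $E$ \cite[\S4.7.1]{HA}. By the claim, it amounts to a retraction of $E\to\cD_1\otimes_\cO E$, that is, to a nullhomotopy of the boundary map $T\otimes E\to E[1]$. The fiber of $u^\ast$ over $E\in\bfCoh(C)(A)$ is thus the fiber product of two sections of $\V(K_C(T\otimes E,E)[1])$. It is geometric over $A$ by Lemmas~\ref{lem:hom} and \ref{lem:linear}.
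\end{proof}

\section{Derived moduli stacks of extensions}\label{s:ext}

\subsection{The Waldhausen construction}

Let $\cS_\bullet$ be the Waldhausen construction on flat families. This is the simplicial stack for which $\cS_n(A)$ is the $\infty$-groupoid of chains
\[
0=G_0\to G_1\to\cdots\to G_n
\]
in $\cC_A$, together with their cofibers $G_j/G_i$, all of which are required to be flat families. A map $\alpha\colon[m]\to[n]$ sends such a chain to $(G_{\alpha(j)}/G_{\alpha(0)})_j$. We have $\cS_0=\Spec\,\C$ and $\cS_1=\cM$. The maps in \eqref{eq:conv} are $p=(\rho_1^\ast,\rho_2^\ast)$ and $q=\mu^\ast$. We write $e\colon\cS_0\to\cM$ for the zero object.

The next lemma is the familiar $2$-Segal property \cite[\S7.3]{DK}, in the form we shall use.

\begin{lemma}\label{lem:segal}
For every active map $\alpha\colon[m]\to[n]$, the maps $\alpha^\ast$ and $\iota_j^\ast$ induce an equivalence
\[
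\cS_n\simeq\cS_m\times_{\cM^m}\prod_{j=1}^m\cS_{n_j}\ .
\]
\end{lemma}

\begin{proof}
A chain of length $n$ consists of the subchain $(G_{\alpha(j)})_j$ and, for each $j$, a factorization of $G_{\alpha(j-1)}\to G_{\alpha(j)}$ into $n_j$ arrows. For $n_j=0$ this means that the arrow is an equivalence. In a stable $\infty$-category, taking the quotient by $G$ identifies factorizations of $G\to G'$ with factorizations of $0\to G'/G$; the inverse is pullback along $G'\to G'/G$. The flatness conditions on the two sides agree because flat families are stable under extensions.
\end{proof}

\subsection{The two projections}

Fix an admissible grading and put $\cS_2^{v,w}\coloneqq p^{-1}(\cM_v\times\cM_w)$.

\begin{proposition}\label{prop:pq}\hfill
\begin{enumerate}
\item The stack $\cS_2$ is geometric and $p$ is locally of finite Tor-dimension.
\item The maps $q\colon\cS_2^{v,w}\to\cM_{v+w}$ and $e\colon\cS_0\to\cM_0$ are schematic and proper.
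\end{enumerate}
\end{proposition}

\begin{proof}
An extension of $E_2$ by $E_1$ is the same as a map $E_2\to E_1[1]$. The fiber of $p$ over $(E_1,E_2)\in\cM(A)^2$ is therefore $\V(K_X(E_2,E_1)[1])$, and (1) follows from Lemmas~\ref{lem:hom} and \ref{lem:linear}.

The map $e$ is the inclusion of the open and closed locus where the Hilbert polynomial of $u^\ast E$ vanishes. To treat $q$, let $E\in\cM(A)$, where we may take $A$ of finite presentation, and let $Z\coloneqq\cS_2\times_\cM\Spec A$. For a discrete $\pi_0A$-algebra $B$ of finite type, $Z(B)$ is the set of quotients $E_B\twoheadrightarrow E_2$ in the heart of $\cC_B$ that are flat over $B$. If $X$ is a scheme, the truncation of $Z$ is thus the Quot scheme of $u^\ast E$ over $\pi_0A$.

In the other cases it is the locus in this Quot scheme where the kernel $E_1$ is invariant. In the Betti case, this is the vanishing locus of the maps of vector bundles $E_1\to E_2$ induced by the monodromy. For $\cD$-modules, it is the vanishing locus of the $\cO$-linear map $T\otimes E_1\to E_2$ induced by the action, which is a section of the relatively affine scheme $\V(K_C(T\otimes E_1,E_2))$. Both loci are closed.

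So $Z$ is a geometric stack whose truncation is a scheme, and hence it is a derived scheme. The part of $Z$ where $E_2$ has a given Hilbert polynomial is proper, because the corresponding Quot scheme is projective \cite{Gro}. It remains to see that finitely many Hilbert polynomials occur on the open and closed part of $Z$ lying over $\cS_2^{v,w}$. For schemes and Dolbeault stacks this holds by admissibility. In the Betti and de Rham cases it holds on all of $Z$, because the rank of $E_2$ on each component is bounded and these ranks determine the Hilbert polynomial. Here we use that a coherent sheaf with a connection on a smooth projective curve in characteristic zero is locally free of degree zero.
\end{proof}

\section{Categorified Hall algebras}\label{s:hall}

The proof of Theorem~\ref{thm:main} uses nothing about $X$ beyond Propositions~\ref{prop:geometric} and \ref{prop:pq} and Lemma~\ref{lem:segal}.

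\subsection{Two constructions of monoids}

A \emph{monoid} in an $\infty$-category with finite products is a simplicial object $B_\bullet$ whose Segal maps $(\rho_i^\ast)_i\colon B_n\to B_1^n$ are equivalences for all $n\ge0$. Monoids in $\Cat$ are $\E_1$-monoidal $\infty$-categories. We first show that it can be enough for the Segal maps to have right adjoints.

Let $T_\bullet\colon\bD\op\to\Cat$ be a functor, and let $t\in T_n$ and $t_1,\dots,t_n\in T_1$. Call a family of maps $\rho_i^\ast t\to t_i$ \emph{universal} if
\[
\Map_{T_n}(t',t)\longrightarrow\prod_{i=1}^n\Map_{T_1}(\rho_i^\ast t',t_i)
\]
is an equivalence for all $t'\in T_n$. In this case we write $t=\langle t_1,\dots,t_n\rangle$. Given an active map $\alpha\colon[m]\to[n]$, let $t^{(j)}\in T_{n_j}$ denote the object $\langle t_i\rangle_i$ formed from the $j$-th block. Its universal property provides a map $c_j\colon\iota_j^\ast t\to t^{(j)}$.

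\begin{lemma}\label{lem:criterion}
Assume that:
\begin{enumerate}
\item[(a)] $t=\langle t_1,\dots,t_n\rangle$ exists for all $n\ge0$ and all $t_1,\dots,t_n\in T_1$;
\item[(b)] for every such $t$ and every active $\alpha\colon[m]\to[n]$, the maps $\mu^\ast c_j\colon\rho_j^\ast\alpha^\ast t\to\mu^\ast t^{(j)}$ form a universal family.
\end{enumerate}
Then $T_1$ has an $\E_1$-monoidal structure whose $n$-fold product is $\mu^\ast\langle t_1,\dots,t_n\rangle$ for every $n\ge 0$.
\end{lemma}

\begin{proof}
Let $\pi\colon\cT\to\bD\op$ be the cocartesian fibration classified by $T_\bullet$, and let $K_n\coloneqq(\bD_{/[n]})\op$. Define $H_n$ to be the full subcategory of $\Fun_{/\bD\op}(K_n,\cT)$ spanned by the functors $s$ such that, for every $\sigma\colon[m]\to[n]$:
\begin{enumerate}
\item[(i)] the edge $s(\sigma)\to s(\sigma\beta)$ is cocartesian whenever $\beta$ is active;
\item[(ii)] the maps $\rho_j^\ast s(\sigma)\to s(\sigma\rho_j)$, $1\le j\le m$, form a universal family.
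\end{enumerate}
Both conditions are preserved by restriction along the functors $K_{n'}\to K_n$. Hence $H_\bullet$ is a simplicial $\infty$-category. It suffices to show that evaluation at $\rho_1,\dots,\rho_n$ is an equivalence $H_n\to T_1^n$. Then $H_1\simeq T_1$, the Segal maps are equivalences, and (i) and (ii) for $\sigma=\mathsf{id}$ give the formula for the product.

Let $J\subset I\subset K_n$ be the full subcategories spanned by the $\rho_i$ and by all inert maps, respectively. Thus $I$ is the poset of intervals of $[n]$ under reverse inclusion, and $J$ is discrete. Every $\sigma$ factors uniquely as $\bar\sigma\alpha$, with $\alpha$ active and $\bar\sigma$ inert, and $\bar\sigma$ is a final object of $I_{/\sigma}$. So $s$ is a $\pi$-left Kan extension of $s|_I$ if and only if every edge $s(\bar\sigma)\to s(\sigma)$ is cocartesian. By cancellation for cocartesian edges, this is equivalent to (i).

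For inert $\sigma$, the category $J_{\sigma/}$ is the discrete set of the $\sigma\rho_j$. Since $\pi$ is cocartesian, a cone on this set is a $\pi$-limit exactly when the corresponding family is universal. So $s|_I$ is a $\pi$-right Kan extension of $s|_J$ if and only if (ii) holds for inert $\sigma$. By (a) and two applications of (F4), restriction to $J$ identifies $T_1^n$ with the $\infty$-category of those $s$ that satisfy (i), and satisfy (ii) for inert $\sigma$.

Such an $s$ satisfies (ii) for every $\sigma=\bar\sigma\alpha$. Indeed, put $t\coloneqq s(\bar\sigma)$. By (ii) for inert maps, $s(\bar\sigma\iota_j)=t^{(j)}$ and the edge $s(\bar\sigma)\to s(\bar\sigma\iota_j)$ is given by $c_j$. By (i) and the identity $\alpha\rho_j=\iota_j\mu$, the map $\rho_j^\ast s(\sigma)\to s(\sigma\rho_j)$ is $\mu^\ast c_j$. Now apply (b).
\end{proof}

Let $\bD_\Lambda$ be the category of simplices of the nerve of $\Lambda$. Its objects are the finite lists $(v_1,\dots,v_n)$ in $\Lambda$. A \emph{$\Lambda$-graded monoid} is a functor $A$ on $\bD_\Lambda\op$ whose Segal maps $A(v_1,\dots,v_n)\to\prod_iA(v_i)$ are equivalences.

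\begin{lemma}\label{lem:sub}
Let $B_\bullet$ be a monoid in an $\infty$-category with finite products, and let $A_v\to B_1$, $v\in\Lambda$, be monomorphisms. Assume that the unit factors through $A_0$ and that the product $A_v\times A_w\to B_1$ factors through $A_{v+w}$ for all $v,w$. Then the $A_v$ inherit the structure of a $\Lambda$-graded monoid.
\end{lemma}

\begin{proof}
Each $\prod_iA_{v_i}$ is a subobject of $B_n\simeq B_1^n$. By assumption these subobjects are preserved by faces and degeneracies, hence by all maps of $\bD_\Lambda\op$. The space of factorizations of a map through a monomorphism is empty or contractible, so they form a subfunctor of the restriction of $B_\bullet$ to $\bD_\Lambda\op$.
\end{proof}

\begin{definition}
A \emph{$\Lambda$-graded $\E_1$-monoidal stable pro-$\infty$-category} is a $\Lambda$-graded monoid in $\Pro(\Cat)$ whose components are pro-objects of $\Cat^{\mathsf{st}}$ and whose products are represented by functors exact in each variable.
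\end{definition}

Exactness in each variable is a property of a functor and is stable under composition. So this is the same as a $\Lambda$-graded algebra in $\Pro(\Cat^{\mathsf{st}})$ for the tensor product of stable $\infty$-categories.

\subsection{Convolution structure on the category of pairs}

\begin{construction}
For a derived stack $Y$, the tensor product makes $\QCoh(Y)\op$ a monoid in $\Cat$, functorially under pullback. Taking its product with $\cS_\bullet$ gives a functor
\[
\bD\op\times\dSt\op\longrightarrow\Cat\ ,\qquad([n],Y)\longmapsto\Map(Y,\cS_n)\times(\QCoh(Y)\op)^n\ .
\]
Let $T_n\to\dSt$ be the cartesian fibration obtained by unstraightening in the variable $Y$. These form a simplicial $\infty$-category $T_\bullet$, and we set $\cH\coloneqq T_1$.
\end{construction}

An object of $T_n$ is a stack $Y$ over $\cS_n$ together with $F_1,\dots,F_n\in\QCoh(Y)$. A morphism $(Y',F'_\bullet)\to(Y,F_\bullet)$ consists of a map $f\colon Y'\to Y$ over $\cS_n$ and maps $f^\ast F_i\to F'_i$. It is cartesian when the latter are equivalences. The simplicial operators do not change $Y$ and preserve cartesian morphisms. An active map acts on the sheaves by taking the tensor product over each block.

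\begin{proposition}\label{prop:pairs}
The $\infty$-category $\cH$ has an $\E_1$-monoidal structure with product \eqref{eq:pairs}, where the fiber product maps to $\cM$ through $q$. Its unit is $(e\colon\cS_0\to\cM,\,\cO)$.
\end{proposition}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:criterion}. Let $t=(Y,F_\bullet)\in T_n$ and $t_i=(Y_i,G_i)\in T_1$. We claim that a family of \emph{cartesian} morphisms $\rho_i^\ast t\to t_i$ is universal as soon as
\begin{equation}\label{eq:universal}
Y\longrightarrow\cS_n\times_{\cM^n}\prod_iY_i
\end{equation}
is an equivalence. Indeed, a map $f\colon Y'\to Y$ over $\cS_n$ is then the same as a family of maps $f_i\colon Y'\to Y_i$ over $\cM$. Over such a point, both mapping spaces in the definition of universality have fiber $\prod_i\Map(f_i^\ast G_i,F_i')$.

For (a), define $Y$ to be the target of \eqref{eq:universal} and $F_i$ to be the pullback of $G_i$. For (b), the maps $c_j$ are cartesian by cancellation, hence so are the $\mu^\ast c_j$. For this family, the map \eqref{eq:universal} is
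\[
\cS_n\times_{\cM^n}\prod_iY_i\longrightarrow\Big(\cS_m\times_{\cM^m}\prod_j\cS_{n_j}\Big)\times_{\cM^n}\prod_iY_i\ ,
\]
which is an equivalence by Lemma~\ref{lem:segal}.
\end{proof}

\subsection{Localization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cH_v\subset\cH$ be the full subcategory of pairs $(Y,F)$ whose structure map factors through a schematic qcqs map $y\colon Y\to\cM_v$. Consider the functor
\[
i\colon\QCoh(\cM_v)\op\longrightarrow\cH_v\ ,\qquad G\longmapsto(\cM_v,G)\ .
\]
We have $\Map_\cH((Y,F),iG)\simeq\Map(y^\ast G,F)\simeq\Map(G,y_\ast F)$. Therefore $i$ has the left adjoint $L(Y,F)\coloneqq y_\ast F$, and $Li\simeq\mathsf{id}$.

For a quasi-compact open $j\colon U\hookrightarrow\cM_v$, put $L_U\coloneqq j^\ast L$. Let $\cH_U\subset\cH_v$ be the full subcategory of those $t$ with $L_Ut\in\Cohb(U)$, and let $W_U$ be the class of arrows of $\cH_U$ inverted by $L_U$.

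\medskip\noindent\emph{Step 1: $L_U$ induces an equivalence $\cH_U[W_U^{-1}]\simeq\Cohb(U)\op$.}
As $\cM$ is locally noetherian, $j$ is quasi-compact, so $j^\ast j_\ast\simeq\mathsf{id}$ by (F2). Hence $s\coloneqq ij_\ast$ is a section of $L_U\colon\cH_U\to\Cohb(U)\op$. The units of the adjunctions $L\dashv i$ and $j^\ast\dashv j_\ast$ give natural arrows
\[
t\longrightarrow iLt\longleftarrow sL_Ut\ ,
\]
and both lie in $W_U$. So $s$ and $L_U$ become mutually inverse after localization. The resulting equivalence is natural in $U$, because all the $L_U$ are restrictions of $L$.

\medskip\noindent\emph{Step 2: compatibility with the product.}
Let $t_1=(Y_1,F_1)\in\cH_v$ and $t_2=(Y_2,F_2)\in\cH_w$, and form the diagram
\[
\begin{tikzcd}
Y_1\times Y_2\arrow{d}[swap]{y_1\times y_2}&Y\arrow{l}[swap]{h}\arrow{d}{g}\\
\cM_v\times\cM_w&\cS_2^{v,w}\arrow{l}[swap]{p}\arrow{r}{q}&\cM_{v+w}
\end{tikzcd}
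\]
in which the square is a pullback. Then $t_1\ast t_2=(Y,h^\ast(F_1\boxtimes F_2))$. The map $qg$ is schematic and qcqs by Proposition~\ref{prop:pq}, so $t_1\ast t_2\in\cH_{v+w}$. Applying $L$ to the product $t_1\ast t_2\to iLt_1\ast iLt_2$ of the two units gives a natural map
\begin{equation}\label{eq:key}
q_\ast p^\ast(Lt_1\boxtimes Lt_2)\longrightarrow L(t_1\ast t_2)
\end{equation}
in $\QCoh(\cM_{v+w})$. It is the image under $q_\ast$ of the K\"unneth and base change map
\[
p^\ast(y_{1\ast}F_1\boxtimes y_{2\ast}F_2)\longrightarrow g_\ast h^\ast(F_1\boxtimes F_2)\ ,
\]
so it is an equivalence by (F2).

Now let $U\subset\cM_{v+w}$ be a quasi-compact open. Its preimage $V\subset\cS_2^{v,w}$ is quasi-compact, so $p(V)\subset U_1\times U_2$ for some quasi-compact opens $U_1\subset\cM_v$ and $U_2\subset\cM_w$. Write $p_V\colon V\to U_1\times U_2$ and $q_V\colon V\to U$ for the restricted maps. Restricting \eqref{eq:key} to $U$ gives
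\[
L_U(t_1\ast t_2)\simeq q_{V\ast}\,p_V^\ast(L_{U_1}t_1\boxtimes L_{U_2}t_2)\ ,
\]
naturally in $t_1$ and $t_2$. The functor $q_{V\ast}p_V^\ast(-\boxtimes-)$ preserves $\Cohb$ by Proposition~\ref{prop:pq} and (F3). We conclude that
\begin{equation}\label{eq:continuity}
\cH_{U_1}\ast\cH_{U_2}\subset\cH_U\qquad\text{and}\qquad W_{U_1}\ast W_{U_2}\subset W_U\ .
\end{equation}
Since $e$ is proper, the unit of $\cH$ belongs to $\cH_U$ for every quasi-compact open $U\subset\cM_0$.

\medskip\noindent\emph{Step 3: passage to pro-categories.}
Let $\cH^\sharp\in\Rel$ be $\cH$ with all arrows marked. By Proposition~\ref{prop:pairs} it is a monoid in $\Rel$, hence in $\Pro(\Rel)$. The pairs $(\cH_U,W_U)$ are subobjects of $\cH^\sharp$, and they decrease as $U$ grows. A monomorphism of $\Rel$ remains one in $\Pro(\Rel)$, and a cofiltered limit of subobjects is a subobject. Therefore
\[
A_v\coloneqq\flim_{U\subset\cM_v}\,(\cH_U,W_U)\longrightarrow\cH^\sharp
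\]
is a monomorphism in $\Pro(\Rel)$, and a map factors through it if and only if it factors through each $(\cH_U,W_U)$. By \eqref{eq:continuity} the product $A_v\times A_w\to\cH^\sharp$ factors through $A_{v+w}$, and the unit factors through $A_0$. By Lemma~\ref{lem:sub}, the $A_v$ form a $\Lambda$-graded monoid in $\Pro(\Rel)$.

Finite products of pro-objects are computed levelwise. By (F5), the assignment $(\cC,W)\mapsto\cC[W^{-1}]\op$ therefore extends to a functor $\Pro(\Rel)\to\Pro(\Cat)$ that preserves finite products, and hence graded monoids. By Step~1 it sends $A_v$ to $\Cohp(\cM_v)$. By the universal property of localization, the induced product is determined by its composite with $L\times L$, so \eqref{eq:key} identifies it with $q_\ast p^\ast(-\boxtimes-)$. This is exact in each variable, and the unit is $e_\ast\cO$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
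The functor $\lim\colon\Pro(\Cat)\to\Cat$ preserves products, and it sends $\Cohp(\cM_v)$ to $\Cohb(\cM_v)$ by Zariski descent. So the $\Cohb(\cM_v)$ form a $\Lambda$-graded algebra in $\Cat^{\mathsf{st}}$. The tensor product of $\Cat^{\mathsf{st}}$ preserves direct sums in each variable, so the direct sum of the components of a graded algebra is an algebra.
\end{proof}

\subsection{The role of the grading}

\begin{proposition}\label{prop:necessary}
Let $X$ be a smooth proper curve or surface, or the Dolbeault stack of a curve, and let $p$ and $q$ be the ungraded maps of \eqref{eq:conv}. There are $F\in\Cohb(\cM)$ and $x\in\cM(\C)$ such that $q_\ast p^\ast(F\boxtimes F)$ does not belong to $\Cohb$ on any open neighborhood of $x$.
\end{proposition}

\begin{proof}
Let $F$ be the structure sheaf of the truncation of $\cM$, so that $G\coloneqq p^\ast(F\boxtimes F)$ is a sheaf of algebras with nonzero fiber at every point of $\cS_2$. Let $x$ classify $\cO_{X_0}$, with the zero Higgs field in the Dolbeault case. Grade $\cM$ by the Hilbert polynomial, and let $Z^{v,w}$ be the fiber of $\cS_2^{v,w}\to\cM$ over $x$.

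By (F2), every finite direct sum of the complexes $\Gamma(Z^{v,w},G)$ is a retract of $x^\ast q_\ast G$. If $Z^{v,w}$ has a $\C$-point, restricting to that point shows that $1\ne0$ in $H^0(Z^{v,w},G)$. The subobjects $\cO_{X_0}(-k)\subset\cO_{X_0}$, for $k\gg0$, give such points for infinitely many $(v,w)$. Hence $H^0(x^\ast q_\ast G)$ is infinite-dimensional. It would be finite-dimensional if $q_\ast G$ were bounded and coherent near $x$.
\end{proof}

\end{document}
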